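\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tmix}{t_{\rm mix}}

\begin{document}

\title[Mixing time of multispecies TASEP]
{Mixing time of multispecies TASEP and combinatorial ${\boldsymbol R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We determine, up to universal constants, the mixing time of the $n$-species
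totally asymmetric simple exclusion process (TASEP) on a ring of $L$ sites,
for every $n$ and every particle content.
It can be much larger than the mixing times of all the one-species projections.
When the projections have equally spaced densities in $[\frac14,\frac34]$,
it is of order $L^{3/2}\log(1+\min(n,\sqrt L))$.
The proof is based on the combinatorial $R$ behind the Ferrari-Martin algorithm
and on its energy function, which yields slowly decaying eigenfunctions
without the Bethe ansatz.

\section{Introduction}\label{sec:intro}

The $n$-species TASEP, or $n$-TASEP, on the ring $\Z_L$ has a variable in
$\{0,\ldots,n\}$ at each site. An adjacent pair $(\alpha,\beta)$ with
$\alpha>\beta$ is interchanged at rate $1$.
Its steady state is well understood. Ferrari and Martin \cite{FM} constructed it
from a multiline process, and Kuniba, Maruyama and Okado \cite{KMO} recognized
the construction as a composition of combinatorial $R$'s of $U_q(\widehat{sl}_L)$.
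This paper is about the time needed to reach that state.

For $n=1$ the Bethe ansatz predicts the time scale $L^{3/2}$ \cite{GS}.
Schmid and Sly \cite{SS} proved that the mixing time with $l$ particles is of order
$L^2/\sqrt{\min(l,L-l)}$.
For general $n$ the process is a stack of $n$ one-species TASEPs driven by the same
clocks, with particle numbers $l_1<\cdots<l_n$ which we call {\em levels}.
Its spectrum was studied in \cite{AKSS}, where the dynamical exponent is reduced,
partly conjecturally, to the one-species case.
If all $l_j/L$ stay away from $0$ and $1$, the results of \cite{SS} give a lower bound
$cL^{3/2}$ on the mixing time and, through a union bound, an upper bound
$CL^{3/2}\log L$. To our knowledge the true dependence on the number of species
was not known.

Our main result (Theorem \ref{th:main}) gives the order in every sector.
Let $a_1<\cdots<a_p$ be the distinct values of
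$\lfloor\sqrt{\min(l_j,L-l_j)}\rfloor$. Then
\begin{equation}\label{intro}
\tmix\asymp L^2\max_{1\le i\le p}\frac{\log(1+i)}{a_i}
\end{equation}
with universal constants. The term $i=1$ is the time of the slowest level.
The other terms express that levels near $l$ relax together if they differ by
$O(\sqrt l)$, and almost independently if they differ by much more.
In particular both of the bounds above are attained,
as are all the orders between them.

The proof uses the crystal structure in two ways.
First, the combinatorial $R$ reduces the covariance of the currents of two levels
to a computation with two independent random words.
We obtain a bound inversely proportional to the distance between the levels
(Proposition \ref{pr:cov}).
On the diagonal this covariance is the diffusion constant computed in \cite{DEM}.
Related results are \cite{CGS} for the periodic KPZ equation and \cite{FG} for two
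species on $\Z$.
Second, the energy function on $B^l\otimes B^l$, viewed as a matrix, commutes with the
TASEP modulo constants. This produces bounded, regular eigenfunctions with decay rate
of order $\sqrt l/L^2$ (Proposition \ref{pr:mode}).
The lower bound in (\ref{intro}) applies Wilson's method \cite{W} to one such
eigenfunction for each of many levels.
The upper bound compares the process with stationary ones at nearby densities,
an idea familiar from \cite{BS}, and contains a short proof of the upper bound of \cite{SS}.

The paper is arranged as follows.
Section \ref{sec:bg} prepares the energy function and the combinatorial $R$.
Section \ref{sec:tasep} states the results, and
Section \ref{sec:cov} estimates the covariance.
The upper and lower bounds are proved in Sections \ref{sec:up} and \ref{sec:low}.
Section \ref{sec:dis} discusses cutoff, which we do not prove.

The letters $c,C$ denote universal positive constants that may change from line to line.
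In the proofs $L$ is assumed larger than a universal constant.
The finitely many remaining sectors are absorbed in $c$ and $C$.

\section{Background facts from crystals}\label{sec:bg}

\subsection{\mathversion{bold}Crystal $B^l$ and height functions}

For $1\le l<L$ let $B^l$ be the set of words in $\{0,1\}^L$ with $l$ ones.
A {\em height function of level $l$} is a map $h:\Z\to\Z$ such that
\[
\partial h(x):=h(x)-h(x-1)\in\{0,1\},\qquad h(x+L)=h(x)+l .
\]
The word $\partial h\in B^l$ determines $h$ up to a constant.
A quantity that does not depend on this constant is regarded as a function on $B^l$.
We call $h$ {\em uniform} if $\partial h$ is uniformly distributed, and write $\E_h$ for
the corresponding average.
Put $\hat h(x)=h(x)-lx/L$. Let $\bar h$ be the mean of $\hat h$ over a period, and
let $\osc h=\max\hat h-\min\hat h$.
We use two standard facts about sampling without replacement. For uniform $h$,
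\begin{equation}\label{osc}
\E(\osc h)^4\le Cl^2 ,
\end{equation}
as follows from Doob's inequality for the martingale
$(\hat h(x)-\hat h(0))/(L-x)$ on each half of the ring.
Moreover, as $\min(l,L-l)\to\infty$,
\begin{equation}\label{bridge}
\frac{\hat h(\lfloor Lz\rfloor)-\hat h(0)}{\sqrt{l(L-l)/L}}\quad(0\le z\le1)
\quad\text{converges in law to a Brownian bridge}
\end{equation}
in the uniform topology \cite[\S24]{Bi}.

For $x\in\Z_L$ define $\tau_xh$ and $\tau^*_xh$ by changing $h$ only at the points
$z\equiv x$:
\[
\tau_xh(z)=\max\bigl(h(z-1),h(z+1)-1\bigr),\qquad
\tau^*_xh(z)=\min\bigl(h(z-1)+1,h(z+1)\bigr).
\]
On the sites $(x,x+1)$ of $\partial h$, the map $\tau_x$ turns $10$ into $01$, and
$\tau^*_x$ does the reverse.
Attach independent Poisson clocks of rate $1$ to the points $x\in\Z_L$, and apply $\tau_x$
when the clock $x$ rings. The resulting process $h_t$ is the TASEP, with generator
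$\LL f=\sum_x(f\circ\tau_x-f)$.
The uniform measure on $B^l$ is stationary, and the adjoint $\LL^*$ is obtained by
replacing $\tau_x$ with $\tau^*_x$.
Let $\nu(h)$ be the number of patterns $10$ in the cyclic word $\partial h$, which is also
the number of patterns $01$. Then
\[
\LL\bar h=-\frac{\nu(h)}L,\qquad \LL^*\bar h=\frac{\nu(h)}L,\qquad
v_l:=\frac{\E_h\nu(h)}L=\frac{l(L-l)}{L(L-1)} .
\]
Reflecting the ring exchanges $\LL$ and $\LL^*$.
Reflecting it and exchanging $0$ with $1$ preserves the TASEP and sends level $l$ to $L-l$.
We call the latter the particle-hole symmetry.

\subsection{Energy function}

For height functions $h,g$ of the same level set
\[
\langle h,g\rangle=\max_{y\in\Z}(h-g)(y),\qquad
M(h,g)=\langle h,g\rangle-\bar h+\bar g .
\]
If $h(0)=g(0)$, then $\langle h,g\rangle$ is the energy function on $B^l\otimes B^l$
\cite{NY} up to normalization.
The quantity $M$ is a function on $B^l\times B^l$, and
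$0\le M(h,g)\le\osc h+\osc g$.

\begin{lemma}\label{le:dual}
We have $\langle\tau_xh,g\rangle=\max_{y\not\equiv x}(h-g)(y)=\langle h,\tau^*_xg\rangle$.
Hence $\langle h,g\rangle-\langle\tau_xh,g\rangle$ is $1$ if $x$ is the only maximizer of
$h-g$ modulo $L$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Since $g(x)\ge g(x-1)$ and $g(x)+1\ge g(x+1)$,
\begin{equation}\label{nomax}
(\tau_xh-g)(x)\le\max\bigl((h-g)(x-1),(h-g)(x+1)\bigr).
\end{equation}
The same bound holds for $(h-\tau^*_xg)(x)$.
\end{proof}

Define
\[
F(h)=\E_g\bigl[\langle h,g\rangle+\bar g\bigr],\qquad
W_x(h)=\PP_g\bigl(x\text{ is the only maximizer of }h-g\bmod L\bigr).
\]
Lemma \ref{le:dual} gives the first of the identities
\begin{equation}\label{F}
F(h)-F(\tau_xh)=W_x(h),\qquad \LL F=-v_l .
\end{equation}
For the second, note that $g\mapsto\langle h,g\rangle+\bar g$ is a function on $B^l$,
so its image under $\LL^*$ has mean zero. By Lemma \ref{le:dual},
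$\LL F(h)=\E_g\LL^*_g\langle h,g\rangle=-\E_g\LL^*\bar g=-v_l$.
Thus $F(h_t)+v_lt$ is a martingale, while $F(h)-\bar h=\E_gM(h,g)$ is a function on $B^l$.
The function $F$ is a zero temperature analogue of the corrector used for the periodic
KPZ equation in \cite{GK}.

\subsection{\mathversion{bold}Combinatorial $R$ and the two-line process}

Let $h$ have level $l$ and $g$ have level $l'\ge l$. Set
\begin{equation}\label{T}
T_gh(y)=g(y)+\max_{z\ge y}(h-g)(z)=h(y)+Q(y),
\end{equation}
where the second equality defines the periodic function $Q\ge0$.
This is a height function of level $l$, and $\partial(T_gh)\le\partial g$ at every site.
Indeed $\partial(T_gh)(y)$ differs from $\partial g(y)$ exactly when
$(h-g)(y-1)>\max_{z\ge y}(h-g)(z)$, which forces $\partial g(y)=1$ and $\partial h(y)=0$.
The word $\partial(T_gh)$ is the $B^l$ component of the image of
$\partial h\otimes\partial g$ under the combinatorial $R$, and $Q$ counts the $H$-lines
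in the rule of Nakayashiki and Yamada \cite[Sec.~2.4]{KMO}.

The next lemma is the basic step of \cite{FM}, see also \cite[Prop.~3.3]{KMO}.
We include a proof because we need it for heights, and also for $l=l'$.

\begin{lemma}\label{le:comm}
Put $x'=x+\partial g(x)-1$. Then $\tau_xT_gh=T_{\tau_xg}\,\tau_{x'}h$.
The map $(\partial g,x)\mapsto(\partial(\tau_xg),x')$ is a bijection of $B^{l'}\times\Z_L$.
\end{lemma}

\begin{proof}
Write $g'=\tau_xg$, $h'=\tau_{x'}h$, $D=h-g$ and $D'=h'-g'$.

Suppose $\partial g(x)=0$. Then $g'=g$, and $D,D'$ differ only at points $z\equiv x-1$.
There $D(z)\le D(z+1)$ and $D'(z)\le D'(z+1)$. So $T_{g'}h'=T_gh$.
This function is fixed by $\tau_x$, since its word has $0$ at $x$.

Suppose $\partial g(x)=1$. Then $D,D'$ differ only at points $z\equiv x$.
There $D(z)\le D(z-1)$, and $D'(z)\le\max D'(z\pm1)$ by (\ref{nomax}).
So $T_{g'}h'$ and $T_gh$ agree at all $y\not\equiv x$.
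It remains to see that the word of $T_{g'}h'$ is not $10$ at $(x,x+1)$.
This is clear if $\partial g'(x)=0$. Otherwise $\partial g'(x)=\partial g'(x+1)=1$.
A $0$ at $x+1$ then means $D'(x)>\max_{z>x}D'(z)$.
This forces $\partial h'(x+1)=0$, hence $\partial h'(x)=0$ and $D'(x-1)>D'(x)$.
So there is a $0$ at $x$ too.

The inverse map is given by $g=\tau^*_{x'}g'$ and $x=x'+1-\partial g'(x'+1)$.
\end{proof}

Let $h_0,g_0$ be independent and uniform. When the clock $x$ rings, apply $\tau_x$ to $g$
and $\tau_{x'}$ to $h$, and put $f_t=T_{g_t}h_t$. This is the {\em two-line process}.
Condition on the ringing times in $[0,t]$. Iterating the bijection shows that
$\partial g_t$ and the successive values of $x'$ are independent and uniform.
We conclude the following.

\begin{proposition}\label{pr:two}
The path $(h_s)_{s\le t}$ is a stationary TASEP, and it is independent of $\partial g_t$.
The processes $f_t$ and $g_t$ are TASEPs driven by the original clocks,
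and the pair $(\partial f_t,\partial g_t)$ is stationary.
\end{proposition}

For $l<l'$ the pair $\partial f_t\le\partial g_t$ is a $2$-TASEP.
Its steady state is therefore the law of the words of $(T_gh,g)$ for independent uniform
$h,g$, which is the theorem of \cite{FM} for $n=2$.
For $l=l'$ we simply have $\partial f_t=\partial g_t$.

\section{$n$-species TASEP and its mixing time}\label{sec:tasep}

\subsection{\mathversion{bold}$n$-TASEP}

Fix multiplicities $m_0,\ldots,m_n\ge1$ with sum $L$.
The corresponding {\em sector} is the set of ${\boldsymbol\sigma}\in\{0,\ldots,n\}^L$ in which
$i$ occurs $m_i$ times.
When the clock $x$ rings, $(\sigma_x,\sigma_{x+1})$ is put in increasing order.
The levels are $l_j=m_{n-j+1}+\cdots+m_n$ for $1\le j\le n$.
Let $\varphi_j({\boldsymbol\sigma})\in B^{l_j}$ be the indicator of the sites with
$\sigma_x\ge n+1-j$.
The words $\varphi_j({\boldsymbol\sigma}_t)$ are TASEPs driven by the same clocks,
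and their sum is ${\boldsymbol\sigma}_t$.
With $\mu$ the steady state, set
\[
d(t)=\max_{\boldsymbol\sigma}
\bigl\|\PP_{\boldsymbol\sigma}({\boldsymbol\sigma}_t\in\cdot\,)-\mu\bigr\|_{\rm TV},
\qquad \tmix=\inf\{t:d(t)\le\tfrac14\}.
\]
We call $\lfloor\sqrt{\min(l,L-l)}\rfloor$ the {\em depth} of a level $l$.
Let $a_1<\cdots<a_p$ be the distinct depths of $l_1,\ldots,l_n$.

\subsection{Main result}

\begin{theorem}\label{th:main}
For all $L$, $n$ and $m_0,\ldots,m_n$,
\[
c\,t_*\le\tmix\le C\,t_*,\qquad
t_*:=L^2\max_{1\le i\le p}\frac{\log(1+i)}{a_i}.
\]
\end{theorem}

\begin{example}
If all the multiplicities equal $m$, then $\tmix\asymp L^2/\sqrt m$ for every $n$.
\end{example}

\begin{example}\label{ex:bulk}
Let $m_0=m_n=L/4$ and $n\ge2$.
If the other species share the remaining sites equally, then
$p\asymp\min(n,\sqrt L)$ and
\[
\tmix\asymp L^{3/2}\log\bigl(1+\min(n,\sqrt L)\bigr),
\]
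although every level mixes in time of order $L^{3/2}$.
If instead $m_1=\cdots=m_{n-2}=1$ and $n\le\sqrt L$, then $p$ is bounded and
$\tmix\asymp L^{3/2}$.
So the answer is not a function of $n$, $L$ and the extreme multiplicities alone.
\end{example}

Theorem \ref{th:main} follows from two estimates on $d(t)$.

\begin{theorem}\label{th:d}
{\rm (i)} For all $t\ge0$ we have $d(t)\le C\sum_{i=1}^pe^{-ca_it/L^2}$.

{\rm (ii)} If $N\ge1$ of the depths $a_i$ lie in an interval $[A,2A)$ with $A\ge1$, then
$d(t)\ge1-CN^{-1/2}$ for all $t\le cL^2A^{-1}\log N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
At $t=ut_*$ the bound (i) is at most $C\sum_{i\ge1}(1+i)^{-cu}$.
This is less than $\frac14$ for a large universal $u$.

Let $N_s$ be the number of depths in $[2^s,2^{s+1})$. We claim
\begin{equation}\label{dyadic}
\tmix\ge cL^2\,2^{-s}\log(1+N_s).
\end{equation}
If $N_s$ exceeds a large constant, this is (ii).
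Otherwise it follows, by projecting to one level, from \cite[Th.~1.1]{SS}:
the TASEP on $B^l$ has mixing time at least $cL^2/\sqrt{\min(l,L-l)}$.
Now let $Y=\max_s2^{-s}\log(1+N_s)$. If $a_i\in[2^s,2^{s+1})$, then
\begin{equation}\label{Y}
\log(1+i)\le\sum_{r\le s}\log(1+N_r)\le2^{s+1}Y\le2a_iY .
\end{equation}
Hence $t_*\le2L^2Y\le C\tmix$.
\end{proof}

\section{Covariance of currents}\label{sec:cov}

Let $l\le l'$, and let $h,g$ be independent and uniform of levels $l,l'$. Define
\[
\Gamma(l,l')=\Gamma(l',l)=\E\sum_{x\in\Z_L}W_x(T_gh)\,W_x(g).
\]
By (\ref{F}) and Proposition \ref{pr:two}, the increments of the martingales
$F(f_t)+v_lt$ and $F(g_t)+v_{l'}t$ over $[0,t]$ have covariance $t\,\Gamma(l,l')$.

\begin{proposition}\label{pr:cov}
For $1\le l\le l'<L$,
\[
\Gamma(l,l')\le\frac{C\,l'^{\,2}}{L^2(\sqrt{l'}+l'-l)} .
\]
\end{proposition}

The definition of $\Gamma$ involves four random words, two of them inside $W_x$.
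We first reduce it to $h$ and $g$ alone.

\begin{lemma}\label{le:two}
With $Q$ as in {\rm(\ref{T})}, there is $\gamma\in[0,l/L^2]$ such that
\[
\Gamma(l,l')=\gamma-\frac1L\Cov\bigl(Q(0),\nu(h)+\nu(g)\bigr).
\]
\end{lemma}

\begin{proof}
In the two-line process put $A_t=\bar f_t-\bar f_0+v_lt$ and
$A'_t=\bar g_t-\bar g_0+v_{l'}t$.
These differ from the martingale increments above by quantities bounded uniformly in $t$.
So $\E[A_tA'_t]/t\to\Gamma(l,l')$.
Their drifts are the mean zero functions $\alpha(f)=v_l-\nu(f)/L$ and
$\alpha'(g)=v_{l'}-\nu(g)/L$. Therefore
\[
\frac d{dt}\E[A_tA'_t]=\gamma+\E[A_t\,\alpha'(g_t)]+\E[A'_t\,\alpha(f_t)],
\]
where $L^2\gamma\le l$ is the mean number of places at which both words show $10$.

Let $\bar Q$ be the mean of $Q$ over a period. Since $f=h+Q$,
\[
A_t=(\bar h_t-\bar h_0+v_lt)+\bar Q_t-\bar Q_0 .
\]
The bracket is independent of $\partial g_t$ by Proposition \ref{pr:two}.
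Also $\E[\bar Q_0\,\alpha'(g_t)]\to0$, because the TASEP on $B^{l'}$ is irreducible.
Using rotation invariance we get
\[
\lim_{t\to\infty}\E[A_t\,\alpha'(g_t)]=\E[\bar Q\,\alpha'(g)]
=-\frac1L\Cov(Q(0),\nu(g)).
\]

The particle-hole symmetry turns the stationary pair of levels $(l,l')$ into the one of
levels $(L-l',L-l)$, and interchanges $A$ and $A'$.
Hence $\E[A'_t\,\alpha(f_t)]$ tends to the same expression evaluated on independent
uniform words of levels $L-l'$ and $L-l$.
We may take these to be $1-\partial g$ and $1-\partial h$.
Their difference is $\partial h-\partial g$, so $Q$ is unchanged, and the limit is
$-\Cov(Q(0),\nu(h))/L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cov}]
Put $\Delta=l'-l$, $s_x=\partial h(x)-\partial g(x)$ and $S(x)=s_1+\cdots+s_x$.
Then $Q(0)=\max_{0\le x\le L}S(x)$ and $S(L)=-\Delta$.
Let $J=l+l'-\nu(h)-\nu(g)$ be the total number of patterns $11$ in the two cyclic words.
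By Lemma \ref{le:two} we must bound $\Cov(Q(0),J)$ from above.

Fix $j\ge1$. On the event $Q(0)\ge j$ let $\xi<L$ be the first $x$ with $S(x)=j$, and
exchange the two words on the sites $1,\ldots,\xi$.
This is a bijection from the event onto $B^{l-j}\times B^{l'+j}$,
where the levels $0$ and $L$ are now allowed.
Consequently $p_j:=\PP(Q(0)\ge j)$ vanishes for $j>\min(l,L-l')$, and otherwise
\[
p_j=\frac{\binom L{l-j}\binom L{l'+j}}{\binom Ll\binom L{l'}}
\le\prod_{i=1}^j\frac{l-i+1}{l'+i}\le e^{-j(j+\Delta)/2l'} .
\]
The exchange affects $J$ only at the pairs of sites $(\xi,\xi+1)$ and $(L,1)$.
It decreases $J$ by $s_\xi s_{\xi+1}+s_Ls_1=s_{\xi+1}+s_Ls_1$.
Given the first $\xi$ letters of both words, $s_{\xi+1}$ has the negative mean
$-(\Delta+j)/(L-\xi)$.
A uniform word of level $k$ contains $k(k-1)/(L-1)$ patterns $11$ on average.
So the mean of $J$ on $B^{l-j}\times B^{l'+j}$ exceeds $\E J$ by $2j(j+\Delta)/(L-1)$.
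Summing over $j$ gives
\[
\Cov(Q(0),J)\le\frac2{L-1}\sum_{j\ge1}j(j+\Delta)\,p_j+\E[Q(0)\,s_1s_L].
\]

Let $q=l'/(\sqrt{l'}+\Delta)$, so that $q\ge\frac12$. The bound on $p_j$ yields
\[
\sum_{j\ge1}j(j+\Delta)\,p_j\le Cl'q,\qquad
\E\,Q(0)^2\le2\sum_{j\ge1}jp_j\le Cq^2 .
\]
Moreover $s_x^2\le\partial h(x)+\partial g(x)$ gives $\E[s_1^2s_L^2]\le(2l'/L)^2$.
By the Cauchy-Schwarz inequality we arrive at $\Cov(Q(0),J)\le Cl'q/L$.
Since $\gamma\le2l'q/L^2$, the proposition follows.
\end{proof}

In particular $\Gamma(l,l)\le Cl^{3/2}/L^2$.
We have $|F(h)-h(0)|\le2\osc h+\E_g\osc g$.
Together with (\ref{osc}) this shows that a TASEP of level $l$ with $h_0$ uniform and
$h_0(0)=0$ satisfies
\begin{equation}\label{var}
\E\,h_t(0)=-v_lt,\qquad \Var h_t(0)\le Cl\bigl(1+t\sqrt l/L^2\bigr).
\end{equation}

\section{Upper bound: synchronization of levels}\label{sec:up}

Fix an integer $a\ge1$ with $a^2\le L/2$. The {\em window} is the set of levels
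$a^2\le l<(a+1)^2$. Put
\[
l^+=a^2+4a+2,\qquad l^-=a^2-2a-2,\qquad t_1=TL^2/a,
\]
where $T\ge6$ will be a large universal constant. The level $l^-$ is used only if $a\ge3$.

\subsection{Comparison with neighboring levels}

\begin{lemma}\label{le:sand}
The clocks in $[0,t_1]$ have the following property with probability at least $1-C/T$.
For all initial conditions $h$ with level in the window and $h^\pm$ of levels $l^\pm$,
\[
\partial h^-_{t_1}\le\partial h_{t_1}\le\partial h^+_{t_1}.
\]
\end{lemma}

\begin{proof}
The maps $\tau_x$ also act on nonperiodic functions with increments in $\{0,1\}$.
Let $\Lambda(x,\cdot)$ be the evolution up to time $t_1$ of $y\mapsto\min(0,y-x)$.
We have $h(y)=\max_x(h(x)+\min(0,y-x))$, and the dynamics commutes with maxima and with
adding constants. Hence
\begin{equation}\label{lpp}
h_{t_1}(y)=\max_{x\in\Z}\bigl(h(x)+\Lambda(x,y)\bigr).
\end{equation}
Clearly $\Lambda(x+L,y+L)=\Lambda(x,y)$.
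The dynamics preserves the sitewise order of words, so
\begin{equation}\label{quad}
\Lambda(x,y)-\Lambda(x,y-1)\quad\text{is nondecreasing in }x .
\end{equation}

Set $\psi_y(x)=\Lambda(x,y)-\Lambda(x+L,y)=\Lambda(x,y)-\Lambda(x,y-L)$.
By (\ref{quad}) this is nondecreasing in $x$ and nonincreasing in $y$.
It goes from $0$ to $L$ as $x$ goes from $-\infty$ to $\infty$, and
$\psi_L(x)=\psi_0(x-L)$.
Let $X(k)=\min\{x:\psi_0(x)\ge k\}$ for $1\le k\le L$.
If $h$ has level $l$ and $x$ is a maximizer in (\ref{lpp}), comparison with $x\pm L$ gives
$\psi_y(x-L)\le l\le\psi_y(x)$. For $0\le y\le L$ it follows that
\begin{equation}\label{loc}
X(l)\le x<X(l+1)+2L .
\end{equation}

We claim that for $k=(a+1)^2$ and for $k=l^-+1$,
\begin{equation}\label{gap}
\PP\bigl(X(k+2a+1)\ge X(k)+2L\bigr)\ge1-C/T .
\end{equation}
Take uniform $h^0,h^1,h^2$ of levels $k,k+a,k+2a$ that vanish at $0$ and satisfy
$\partial h^0\le\partial h^1\le\partial h^2$. Put $H_i=h^i_{t_1}(0)$.
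The functions $h^{i+1}-h^i$ are nondecreasing, so they differ from $ax/L$ by at most $a$.
Insert the maximizers for $H_0$ and $H_2$ into (\ref{lpp}) for $H_1$.
By (\ref{loc}),
\[
H_1-H_0\ge a\Bigl(\frac{X(k)}L-1\Bigr),\qquad
H_2-H_1\le a\Bigl(\frac{X(k+2a+1)}L+3\Bigr).
\]
So the event in (\ref{gap}) occurs if $(H_2-2H_1+H_0)/a\ge6$.
By (\ref{var}) this variable has mean $2at_1/(L(L-1))\ge2T$ and variance at most $CT$.
Chebyshev's inequality proves (\ref{gap}).

Suppose both events in (\ref{gap}) occur, and let $1\le y\le L$.
Let $x$ be a maximizer for $h_{t_1}(y)$ and $x^+$ one for $h^+_{t_1}(y-1)$.
Then $x\le x^+$ by (\ref{loc}), and (\ref{quad}) gives
\[
\partial h_{t_1}(y)\le\Lambda(x,y)-\Lambda(x,y-1)
\le\Lambda(x^+,y)-\Lambda(x^+,y-1)\le\partial h^+_{t_1}(y).
\]
The comparison of $h^-$ with $h$ is the same.
\end{proof}

\subsection{Synchronization}

We say that the clocks in a time interval {\em synchronize} level $l$ if the word at the end
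of the interval is the same for all initial words in $B^l$.

\begin{proposition}\label{pr:sync}
For a suitable universal $T$, the clocks in $[0,2t_1]$ synchronize all levels of the window
with probability at least $c$.
\end{proposition}

\begin{proof}
Given $g$, let $g^*$ be the result of applying to $g$ the maps $\tau^*_x$ for the rings in
$(t_1,2t_1]$, in reverse order. By Lemma \ref{le:dual},
$\langle h_{2t_1},g\rangle=\langle h_{t_1},g^*\rangle$.
By reflection, Lemma \ref{le:sand} applies to $g\mapsto g^*$.
This map is independent of the clocks in $[0,t_1]$.

Let $l$ be in the window. Suppose there is an interval $I\subset\Z$ such that
\begin{itemize}
\item[(a)] the functions $h_{t_1}$ of level $l$ all agree on $I$ up to constants;
\item[(b)] for all $h,g$ of level $l$, the maximum of $h_{t_1}-g^*$ is attained in $I$.
\end{itemize}
Then $\langle h_{2t_1},g\rangle-\langle h'_{2t_1},g\rangle$ does not depend on $g$.
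Taking $g=h_{2t_1}$ and $g=h'_{2t_1}$ shows that $h_{2t_1}-h'_{2t_1}$ has equal minimum and
maximum. So level $l$ is synchronized.
We will arrange (a) and (b) for the whole window.

First let $a\ge a_0$, where $a_0$ is a large constant, and take $I=[L/4,3L/4]\cap\Z$.
If $\partial h\le\partial h^+$ and $h$ has level in the window, then $h^+-h$ is nondecreasing.
So $\hat h^+-\hat h$ oscillates by at most $l^+-a^2\le6a$.
Apply this to $g^*$ and the evolution of a uniform function of level $l^+$.
By Lemma \ref{le:sand} and (\ref{osc}) there is a constant $C_1$ such that, for all large $T$,
with probability at least $\frac12$,
\begin{equation}\label{back}
\osc g^*\le C_1a\quad\text{for all }g\text{ with level in the window}.
\end{equation}

Start $(h^-,h^+)$ in the steady state of the levels $(l^-,l^+)$.
At time $t_1$ their words are distributed as those of $(T_{k^+}k^-,k^+)$,
where $k^\pm$ are independent and uniform of levels $l^\pm$ and vanish at $0$.
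Consider the event
\[
\hat k^--\hat k^+\le-8a\ \text{ on }I,\qquad
\hat k^+(\lfloor L/2\rfloor)>\hat k^+(x)+(C_1+6)a\ \text{ for }x\in[0,L]\setminus I .
\]
The Brownian bridge has full support. So by (\ref{bridge}) this event has probability at least
some $c_1>0$ if $a_0$ is large. Neither $c_1$ nor $a_0$ depends on $T$.
Since $l^+-l^-\le8a$, the first condition gives $k^--k^+\le(k^--k^+)(L)$ on $I$.
By (\ref{T}), $T_{k^+}k^--k^+$ is then constant on $I$.

Thus with probability at least $c_1-C/T$, the conclusion of Lemma \ref{le:sand} holds,
$h^+_{t_1}-h^-_{t_1}$ is constant on $I$, and $h^+_{t_1}$ satisfies the second condition.
Then every $h_{t_1}$ agrees with $h^+_{t_1}$ on $I$ up to a constant, which is (a).
Also $\hat h_{t_1}(\lfloor L/2\rfloor)>\hat h_{t_1}(x)+C_1a$ for $x\in[0,L]\setminus I$.
Together with the independent event (\ref{back}) this gives (b).

Now let $a<a_0$, so that $l^+$ is bounded.
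A uniform word of level $l^+$ has all its ones in a given third of the ring with probability
at least some $c_2>0$.
We use only the upper comparison in Lemma \ref{le:sand}.
With probability at least $(c_2-C/T)^2$, all the words $\partial h_{t_1}$ are supported in
$(0,L/3]$ and all the words $\partial g^*$ in $(2L/3,L]$.
Then (a) and (b) hold with $I=\{\lfloor L/2\rfloor\}$.
It remains to choose $T$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:d}\,{\rm(i)}]
If a time interval synchronizes a level, so does any interval containing it.
Apply Proposition \ref{pr:sync} to disjoint intervals, and use the particle-hole symmetry for
the levels above $L/2$. We obtain
\begin{equation}\label{tail}
\PP\bigl(\text{some level of depth $a$ is not synchronized by }[0,t]\bigr)
\le Ce^{-cat/L^2}.
\end{equation}
If $l_1,\ldots,l_n$ are all synchronized, then ${\boldsymbol\sigma}_t$ does not depend on
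${\boldsymbol\sigma}_0$. The coupling inequality and a union bound over the depths finish
the proof.
\end{proof}

\section{Lower bound: slow modes from the energy function}\label{sec:low}

\subsection{Energy matrix}

Let $\Pi$ be the orthogonal projection of $L^2(B^l)$, with the uniform measure, onto the
functions of mean zero. Define
\[
K_0f(h)=\E_g[M(h,g)f(g)],\qquad K=\Pi K_0\Pi .
\]

\begin{lemma}\label{le:K}
The operator $K$ commutes with $\LL$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:dual}, the kernel of $\LL K_0-K_0\LL$ is
\[
\LL_hM(h,g)-\LL^*_gM(h,g)=\frac{\nu(h)-\nu(g)}L .
\]
It vanishes after applying $\Pi$ on both sides, and $\Pi$ commutes with $\LL$.
\end{proof}

\begin{lemma}\label{le:kappa}
There is a constant $l_0$ such that, for $l_0\le l\le L/2$, the operator $K$ has an eigenvalue
$\kappa$ with $|\kappa|\ge c\sqrt l$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(L,l)$ with $l\to\infty$ and $l\le L/2$ along which the
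spectral radius of $\tilde K=K/\sqrt{l(L-l)/L}$ tends to $0$.
By Skorokhod's theorem we may realize the convergence (\ref{bridge}) almost surely on one
probability space $\Omega$, with limit $\beta$.
Pull back the kernel of $\tilde K$ to $\Omega\times\Omega$.
The resulting operator on $L^2(\Omega)$ has the same nonzero eigenvalues as $\tilde K$.
By (\ref{osc}) these operators converge in Hilbert-Schmidt norm to the operator $K_\infty$ with
kernel
\[
U-\E[U|\beta]-\E[U|\beta']+\E U,\qquad
U=\max(\beta-\beta')-\int_0^1(\beta-\beta').
\]
Here $\beta,\beta'$ are the independent bridges on the two factors.
A nonzero eigenvalue of the compact operator $K_\infty$ is a limit of eigenvalues of the
approximating operators.
By Lidskii's theorem, $\operatorname{Tr}K_\infty^2$ is the sum of the squared eigenvalues.
So it suffices to prove $\operatorname{Tr}K_\infty^2>0$.

Write $U=\Phi(Z)$, where $Z=(\beta-\beta')/\sqrt2$ is a standard bridge and
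$\Phi(Z)=\sqrt2\,(\max Z-\int Z)$.
Interchanging $\beta$ and $\beta'$ turns $U$ into $U'=\Phi(-Z)$.
Let $\Phi=\sum_{k\ge0}\Phi_k$ be the Wiener chaos expansion. Then
$\Phi_k(-Z)=(-1)^k\Phi_k(Z)$, and Mehler's formula gives
\[
\E[\Phi_k(Z)|\beta]=2^{-k/2}\Phi_k(\beta),\qquad
\E[\Phi_k(Z)|\beta']=2^{-k/2}\Phi_k(-\beta').
\]
Let $V_+$ and $V_-$ be the sums of $\E\Phi_k^2$ over even $k\ge2$ and over odd $k$. Then
\[
\operatorname{Tr}K_\infty^2=\sum_{k\ge1}(-1)^k(1-2^{1-k})\,\E\Phi_k^2
\ge\tfrac12V_+-V_- .
\]

By Vervaat's theorem \cite{V}, $U/\sqrt2$ is distributed as the area of a normalized Brownian
excursion. Its first two moments are $\sqrt{\pi/8}$ and $5/12$ \cite{J}.
Likewise $(U+U')/\sqrt2=\max Z-\min Z$ is distributed as the maximum of the excursion.
Its first two moments are $\sqrt{\pi/2}$ and $\pi^2/6$ \cite{BPY}. Hence
\[
V_++V_-=\Var U=\frac56-\frac\pi4,\qquad
V_+=\Var\frac{U+U'}2=\frac{\pi^2}{12}-\frac\pi4 .
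\]
This yields $\operatorname{Tr}K_\infty^2\ge(\pi^2-\pi)/8-5/6>0.007$.
\end{proof}

\begin{proposition}\label{pr:mode}
For $l_0\le l\le L/2$ there is a complex function $f$ on $B^l$ with $\LL f=\lambda f$,
$\E f=0$ and $\E|f|^2=1$, such that
\[
|f|\le C,\qquad |f\circ\tau_x-f|\le\frac{C\,W_x}{\sqrt l},\qquad
\frac{c\sqrt l}{L^2}\le-\operatorname{Re}\lambda\le\frac{C\sqrt l}{L^2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{le:K}, the eigenspace of $K$ for the eigenvalue $\kappa$ of Lemma \ref{le:kappa}
contains an eigenvector $f$ of $\LL$. It has mean zero, and we normalize it by $\E|f|^2=1$.
Thus $\kappa f=\Pi K_0f$.

We have $|M(h,g)-(\max\hat h-\bar h)|\le\osc g$.
As $f$ has mean zero, $|K_0f|\le\E_g[|f(g)|\osc g]\le C\sqrt l$ by (\ref{osc}).
So $|f|\le C$. Again because $f$ has mean zero, Lemma \ref{le:dual} gives
\[
\kappa\bigl(f(h)-f(\tau_xh)\bigr)
=\E_g\bigl[f(g)\,{\bf 1}\{x\text{ is the only maximizer of }h-g\bmod L\}\bigr].
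\]
The right side is at most $CW_x(h)$ in modulus, which is the second bound.

Next, $\E\,\LL|f|^2=0$ and Proposition \ref{pr:cov} give
\[
-2\operatorname{Re}\lambda=\E\sum_x|f\circ\tau_x-f|^2
\le\frac{C\,\Gamma(l,l)}l\le\frac{C\sqrt l}{L^2}.
\]
Finally, evolve with the same clocks two words at which $|f(h)-f(h')|$ is maximal.
This shows that $|e^{\lambda t}|$ is at most the probability in (\ref{tail}) with
$a=\lfloor\sqrt l\rfloor$. Letting $t\to\infty$ gives the remaining bound.
\end{proof}

\subsection{Distinguishing statistic}

\begin{proof}[Proof of Theorem \ref{th:d}\,{\rm(ii)}]
We may assume that $N$ is large. Then so is $A$, since $N\le A+1$.
By the particle-hole symmetry we may also assume that at least half of the $N$ depths are
realized by levels at most $L/2$.
Choose one such level for each of these depths.
Changing $N$ by a factor at most $2$ and renumbering, we have levels
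$l_1<\cdots<l_N\le L/2$ of the sector with
\[
A^2\le l_j<9A^2,\qquad |l_i-l_j|\ge A(|i-j|-1).
\]
Put $\theta=L^2/A$. Proposition \ref{pr:cov} gives
\begin{equation}\label{sum}
\sum_{i,j=1}^N\Gamma(l_i,l_j)\le\frac{CA^2}\theta\sum_{i,j=1}^N\frac1{1+|i-j|}
\le\frac{CA^2}\theta N\log N .
\end{equation}

Let $f_j$ and $\lambda_j$ be given by Proposition \ref{pr:mode} for the level $l_j$,
so that $c\le-\theta\operatorname{Re}\lambda_j\le C$.
Through the projection to this level we view $f_j$ and $W_x$ as functions of
${\boldsymbol\sigma}$, and write the latter as $W^j_x$.
Consider $\Psi=\sum_jz_jf_j$ with complex coefficients $|z_j|\le C$.
The process $\sum_jz_je^{\lambda_j(t-s)}f_j({\boldsymbol\sigma}_s)$, $s\le t$, is a martingale.
Its quadratic variation shows that $\Var_{\boldsymbol\sigma}\Psi({\boldsymbol\sigma}_t)$ is at most
\[
V_t({\boldsymbol\sigma}):=\frac C{A^2}\int_0^te^{-c(t-s)/\theta}\,
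\E_{\boldsymbol\sigma}\sum_x\Bigl(\sum_jW^j_x({\boldsymbol\sigma}_s)\Bigr)^2ds .
\]
This bound does not depend on the $z_j$.
Under $\mu$ any two levels are in their own steady state, so
$\E_\mu\sum_xW^i_xW^j_x=\Gamma(l_i,l_j)$. By (\ref{sum}),
\begin{equation}\label{V}
\E_\mu V_t\le CN\log N\qquad(t\ge0).
\end{equation}
Since $\E_{\boldsymbol\sigma}\Psi({\boldsymbol\sigma}_t)\to0$ as $t\to\infty$,
it also follows that $\Var_\mu\Psi\le CN\log N$. Of course $\E_\mu\Psi=0$.

Now fix $t$. The function $\sum_j|f_j|^2$ is at most $CN$ and has mean $N$ under $\mu$.
So it is at least $N/2$ with probability at least $c$.
By (\ref{V}) and Markov's inequality there is a configuration ${\boldsymbol\sigma}$ with
\[
\sum_j|f_j({\boldsymbol\sigma})|^2\ge\frac N2,\qquad V_t({\boldsymbol\sigma})\le CN\log N .
\]
Choose $z_j=\overline{f_j({\boldsymbol\sigma})}\,e^{-{\rm i}t\operatorname{Im}\lambda_j}$. Then
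\[
\E_{\boldsymbol\sigma}\Psi({\boldsymbol\sigma}_t)
=\sum_j|f_j({\boldsymbol\sigma})|^2e^{t\operatorname{Re}\lambda_j}\ge\frac N2e^{-Ct/\theta}.
\]
Apply Chebyshev's inequality, under $\PP_{\boldsymbol\sigma}$ and under $\mu$, to the event that
$\operatorname{Re}\Psi$ exceeds half of this mean. It gives
\[
d(t)\ge1-\frac{C\log N}N\,e^{2Ct/\theta}.
\]
For $t\le c\,\theta\log N$ with $c$ small, this is at least $1-CN^{-1/2}$.
\end{proof}

\section{Discussion}\label{sec:dis}

\subsection{Summary}
We have found the order of the mixing time of the $n$-TASEP on a ring in every sector.
The levels fall into windows of width about $\sqrt{\min(l,L-l)}$.
Each window is synchronized within the mixing time of one of its levels,
and the windows are correlated weakly enough for their number to enter through a logarithm.
Both facts come from the covariance bound, hence from the combinatorial $R$.
The logarithm also appears for symmetric dynamics on the ring \cite{La,De},
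but there it is present already for one species.
The formula (\ref{lpp}) is special to total asymmetry,
and our proof does not extend as it stands to the multispecies ASEP.

\subsection{Cutoff}
The one-species TASEP on a ring has no cutoff \cite{SS}.
Consider instead a sequence of sectors with $a_1t_*/L^2\to\infty$, for instance the first family
in Example \ref{ex:bulk} with $n\to\infty$.
Theorem \ref{th:d}\,(i) gives $d(Ct_*)\to0$.
By (\ref{Y}), the number $N_s$ at which $Y$ is attained tends to infinity, and
Theorem \ref{th:d}\,(ii) gives $d(ct_*)\to1$.
Thus the whole drop of $d(t)$ from $1$ to $0$ takes place between two fixed multiples of $t_*$.
We expect more.

\begin{conjecture}
If $a_1t_*/L^2\to\infty$, then for every $\varepsilon\in(0,1)$ we have
$d((1-\varepsilon)\tmix)\to1$ and $d((1+\varepsilon)\tmix)\to0$.
\end{conjecture}

Our two bounds do not settle this.
The upper one is governed by the rate of synchronization and the lower one by a single
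eigenvalue per level, and we have compared these only up to constants.
For levels in one window it would be natural to study the question through the periodic
directed landscape \cite{ACS}.

\begin{thebibliography}{AKSS}

\bibitem[ACS]{ACS}
A.~Aggarwal, I.~Corwin and D.~Schmid,
Periodic directed landscape, arXiv:2607.18104.

\bibitem[AKSS]{AKSS}
C.~Arita, A.~Kuniba, K.~Sakai and T.~Sawabe,
Spectrum of a multi-species asymmetric simple exclusion process on a ring,
J. Phys. A {\bf 42} (2009) 345002.

\bibitem[BS]{BS}
M.~Bal\'azs and T.~Sepp\"al\"ainen,
Order of current variance and diffusivity in the asymmetric simple exclusion process,
Ann. of Math. {\bf 171} (2010) 1237--1265.

\bibitem[BPY]{BPY}
P.~Biane, J.~Pitman and M.~Yor,
Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions,
Bull. Amer. Math. Soc. {\bf 38} (2001) 435--465.

\bibitem[Bi]{Bi}
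P.~Billingsley, {\em Convergence of probability measures}, Wiley (1968).

\bibitem[CGS]{CGS}
I.~Corwin, Y.~Gu and E.~Sorensen,
Periodic Pitman transforms and jointly invariant measures, arXiv:2409.03613.

\bibitem[De]{De}
C.~Defant, Cutoff for the adjacent transposition shuffle on a cycle, arXiv:2609.40076.

\bibitem[DEM]{DEM}
B.~Derrida, M.~R.~Evans and D.~Mukamel,
Exact diffusion constant for one-dimensional asymmetric exclusion models,
J. Phys. A {\bf 26} (1993) 4911--4918.

\bibitem[FM]{FM}
P.~A.~Ferrari and J.~B.~Martin,
Stationary distributions of multi-type totally asymmetric exclusion processes,
Ann. Probab. {\bf 35} (2007) 807--832.

\bibitem[FG]{FG}
P.~L.~Ferrari and S.~Gernholt,
Decoupling and decay of two-point functions in a two-species (T)ASEP, arXiv:2504.00765.

\bibitem[GK]{GK}
Y.~Gu and T.~Komorowski, KPZ on torus: Gaussian fluctuations,
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 60} (2024).

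\bibitem[GS]{GS}
L.-H.~Gwa and H.~Spohn,
Bethe solution for the dynamical-scaling exponent of the noisy Burgers equation,
Phys. Rev. A {\bf 46} (1992) 844--854.

\bibitem[J]{J}
S.~Janson,
Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas,
Probab. Surv. {\bf 4} (2007) 80--145.

\bibitem[KMO]{KMO}
A.~Kuniba, S.~Maruyama and M.~Okado,
Multispecies TASEP and combinatorial $R$,
J. Phys. A {\bf 48} (2015) 34FT02, arXiv:1506.04490.

\bibitem[La]{La}
H.~Lacoin, The simple exclusion process on the circle has a diffusive cutoff window,
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 53} (2017) 1402--1437.

\bibitem[NY]{NY}
A.~Nakayashiki and Y.~Yamada,
Kostka polynomials and energy functions in solvable lattice models,
Selecta Math. {\bf 3} (1997) 547--599.

\bibitem[SS]{SS}
D.~Schmid and A.~Sly, Mixing times for the TASEP on the circle, arXiv:2203.11896.

\bibitem[V]{V}
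W.~Vervaat, A relation between Brownian bridge and Brownian excursion,
Ann. Probab. {\bf 7} (1979) 143--149.

\bibitem[W]{W}
D.~B.~Wilson, Mixing time of the Rudvalis shuffle,
Electron. Commun. Probab. {\bf 8} (2003) 77--85.

\end{thebibliography}

\end{document}
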